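\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}{Notation}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Zin}{\mathcal{Z}_{\mathrm{in}}}
\newcommand{\Zout}{\mathcal{Z}_{\mathrm{out}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
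\DeclareMathOperator{\Res}{Res}

\title{Exact Gibbsian structure in generalized Gaussian zero ensembles:\\
a short proof of the generalized Gibbs property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zeros of the $\alpha$-Gaussian analytic function outside a bounded domain determine the number of zeros inside and their first $\lfloor 1/\alpha\rfloor$ power sums. Gangopadhyay, Ghosh and Tan proved that, on the manifold cut out by these constraints, the conditional density of the inside zeros is comparable to the squared Vandermonde determinant. We give a short, self-contained proof of their theorem for every $\alpha>0$ and every bounded open set with Lebesgue-null boundary. We factor the function into a polynomial carrying the inside zeros and an entire function carrying the others, and condition on the second factor. The conditional density can then be computed exactly. A Liouville argument shows that the outside zeros determine this factor up to a phase. One martingale estimate for the Taylor coefficients gives both the rigidity of the power sums and the passage to infinite volume.
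\end{abstract}

\noindent\textbf{Keywords}: Gaussian analytic functions; Gibbs property; rigidity and tolerance; conditional measures; random polynomials.

\tableofcontents

\section{Introduction}

\subsection{Local conditioning in Gaussian zero ensembles}

One way to describe an infinite point process is to freeze its points outside a bounded set $\D$ and ask for the law of the points inside. For a Gibbs process, the answer is a Poisson law reweighted by an energy. The zeros of a Gaussian analytic function come with no such energy, and their conditional laws can be singular with respect to the Poisson law even after the number of points is fixed.

We study this question for the $\alpha$-Gaussian analytic function ($\alpha$-GAF) of Ghosh and Krishnapur \cite{GK},
\begin{equation}\label{eq:F}
F(z)=\sum_{k=0}^\infty a_k\xi_k z^k,\qquad a_k=(k!)^{-\alpha/2}.
\end{equation}
Here $\alpha>0$, and the $\xi_k$ are independent standard complex Gaussian variables. The case $\alpha=1$ is the standard planar GAF, for which see \cite{HKPV}.

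\subsection{Rigidity, tolerance and the generalized Gibbs property}

For $\alpha=1$, Ghosh and Peres \cite{GP} proved that the outside zeros determine the number and the sum of the inside zeros (\emph{rigidity}). They also proved that the conditional law is equivalent to Lebesgue measure on the set of configurations allowed by these constraints (\emph{tolerance}). Ghosh \cite{Gh} sharpened tolerance to a two-sided comparison with the squared Vandermonde determinant. For general $\alpha$, the number and the first $\lfloor1/\alpha\rfloor$ power sums are rigid \cite{GK}. Kiro and Nishry \cite{KN} studied rigidity for wider classes of Gaussian entire functions.

Tolerance for general $\alpha$ was established by Gangopadhyay, Ghosh and Tan \cite{GGT}. Their main theorem \cite[Theorem 3.2]{GGT} is the Vandermonde comparison for all $\alpha$, which they call the \emph{generalized Gibbs property}. It is restated below as Theorem~\ref{thm:main}. We know of no other proof for general $\alpha$.

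The proof in \cite{GGT} starts from the joint density of the zeros of the Taylor polynomial $F_n$. This density contains a sum of squared symmetric functions raised to the power $-(n+1)$. The sum must therefore be controlled to relative precision $O(1/n)$, on events that depend only on the outside zeros. This is achieved through estimates for inverse power sums of the zeros, a chain of auxiliary events, and an abstract criterion for passing to the limit. The argument takes up Sections 4 and 6--11 of that paper.

\subsection{Conditioning on the outside factor}

Write $F=PG$, where $P$ is the monic polynomial whose zeros are the zeros of $F$ in $\D$. We condition on the function $G$ rather than on its zeros. For the polynomial $F_n$ this retains one more variable, the leading coefficient. The power $-(n+1)$ comes from integrating that variable out, so it never appears.

What remains is a Gaussian weight multiplied by a resultant. Once the top coefficients of $P$ are fixed as well, the normalized weight converges almost surely as $n\to\infty$. The extra conditioning costs nothing in the limit, because the outside zeros determine those coefficients, and determine $G$ up to a phase. Both facts come from the behaviour of the series $\sum_k k^{-l\alpha}$. Its divergence for $l\le1/\alpha$ makes the $l$th power sum rigid, and its convergence for $l>1/\alpha$ makes the weight converge.

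The result is an exact formula, Theorem~\ref{thm:exact}, which appears to be new. The two-sided bound follows because a positive continuous function on a compact set has a positive minimum and a finite maximum. The proof needs no estimates for sums over the zeros, no auxiliary good events, and no reduction to a disk. It uses only textbook analysis and probability; in particular, rigidity is proved along the way. The abstract criterion of \cite{GGT} and its application to the Ginibre ensemble are neither used nor revisited.

\subsection{Relation to earlier methods}

Several ingredients have precedents. Approximation by Taylor polynomials, the expansion of the outside factor in the Gaussian coefficients, and the quadratic sums $X_{ij}$ of Section~\ref{sec:est} all occur in \cite{GP,Gh,GGT}. Reconstruction of a GAF from its zeros, up to a phase, is due to Peres and Vir\'ag \cite{PV} in the hyperbolic case. For $\alpha=1$ it is due to Hough \cite{Ho} and Ghosh and Peres \cite{GP}. We borrow from these works the use of circular averages of $\log|F|$, and of the law of large numbers to fix the modulus. Two random analytic functions with the same zeros are also compared through the logarithm of their quotient in \cite{FGHZ}.

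Describing a conditional law through limits of energy differences is familiar from the DLR equations for the sine-$\beta$ process \cite{DHLM}. An explicit conditional law for the determinantal zeros of the hyperbolic GAF is given in \cite{Bu}. Finally, the threshold $l>1/\alpha$ is a Hilbert--Schmidt condition of the kind found in the Feldman--H\'ajek theorem, although we do not use that theorem.

\section{Gibbsian structure of the \texorpdfstring{$\alpha$}{alpha}-GAF zeros}\label{sec:results}

Throughout, $\alpha>0$ is fixed, $d=\lfloor1/\alpha\rfloor$, and $\D\subset\CC$ is a bounded open set whose boundary has Lebesgue measure zero. Let $\Zin$ and $\Zout$ be the configurations of zeros of $F$ in $\D$ and in $\CC\setminus\D$.

\subsection{The generalized Gibbs property}

\begin{notation}
For $\zeta\in\CC^m$ put
\[
\Delta(\zeta)=\prod_{i<j}(\zeta_i-\zeta_j),\qquad
s_l(\zeta)=\sum_{i=1}^m\zeta_i^l,\qquad
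\bs(\zeta)=\big(s_1(\zeta),\dots,s_d(\zeta)\big).
\]
For $s\in\CC^d$ let $\Sigma_{m,s}=\{\zeta\in\D^m:\bs(\zeta)=s\}$. The Lebesgue measure $\cL$ on $\Sigma_{m,s}$ is the $2(m-d)$-dimensional Hausdorff measure if $m>d$, and counting measure if $m\le d$. Let $N=|\Zin|$ and $S=\bs(\Zin)$. Let $\rho(\,\cdot\,;\Zout)$ be the conditional law, given $\Zout$, of the points of $\Zin$ listed in uniform random order.
\end{notation}

\begin{theorem}[{\cite[Theorem 3.2]{GGT}}]\label{thm:main}
The variables $N$ and $S$ are a.s.\ equal to measurable functions of $\Zout$. There are measurable functions $\mm,\MM$ of $\Zout$, with values in $(0,\infty)$, for which the following holds a.s. The measure $\rho(\,\cdot\,;\Zout)$ is absolutely continuous with respect to $\cL$ on $\Sigma_{N,S}$, and
\begin{equation}\label{eq:main}
\mm(\Zout)\,|\Delta(\zeta)|^2\;\le\;\frac{\mathrm{d}\rho(\,\cdot\,;\Zout)}{\mathrm{d}\cL}(\zeta)\;\le\;\MM(\Zout)\,|\Delta(\zeta)|^2
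\end{equation}
for $\cL$-a.e.\ $\zeta\in\Sigma_{N,S}$.
\end{theorem}

This is the generalized Gibbs property with no external field and with pair potential $-2\log|z|$. One may also take the reference measure to be the one obtained by disintegrating Lebesgue measure on $\D^N$ along $\bs$. The theorem holds with that choice too; see Remark~\ref{rem:coarea}.

\subsection{The exact conditional density}

\begin{notation}\label{n:factor}
Write $F=PG$, where $P$ is the monic polynomial with zeros $\Zin$. Given $m>d$, let $\cQ\cong\CC^{m-d}$ be the space of polynomials of degree less than $m-d$, with Lebesgue measure $\mathrm{d}q$. On the event $\{N=m\}$ write
\[
P=A+Q,
\]
where $A$ consists of the terms of degree at least $m-d$, and $Q\in\cQ$. By Newton's identities, $A$ and $S$ determine each other. Let
\[
U=\{q\in\cQ:\text{ all zeros of }A+q\text{ lie in }\D\}.
\]
This set is bounded and open, and it contains $Q$.
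\end{notation}

\begin{notation}
For a monic polynomial $p$ with zeros $\zeta_1,\dots,\zeta_m$ and an entire function $g$, let $\Res(p,g)=\prod_i g(\zeta_i)$. For entire functions $f=\sum f_kz^k$ and $g=\sum g_kz^k$, let
\[
\langle f,g\rangle_n=\sum_{k=0}^n a_k^{-2}f_k\overline{g_k},\qquad \|f\|_n^2=\langle f,f\rangle_n .
\]
\end{notation}

\begin{theorem}[The exact conditional density]\label{thm:exact}
Let $m>d$. Almost surely on $\{N=m\}$, the limit
\begin{equation}\label{eq:H}
H(q)=\lim_{n\to\infty}\Big(\|(A+q)G\|_n^2-\|AG\|_n^2\Big)
\end{equation}
exists uniformly on bounded subsets of $\cQ$. On this event, the conditional density of $Q$ given $\Zout$ is
\begin{equation}\label{eq:kappa}
\kappa(q)=\frac1Z\,\one_U(q)\,|\Res(A+q,G)|^2\,e^{-H(q)},
\end{equation}
where $Z\in(0,\infty)$ is the normalizing constant. In particular, $\kappa$ is a.s.\ a function of $\Zout$.
\end{theorem}

\section{Estimates for the Taylor coefficients}\label{sec:est}

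This section states three auxiliary results, which are proved in Section~\ref{sec:pf-est}. Fix $R>0$ with $\overline\D\subset\{|z|<R\}$, and let $F_n=\sum_{k\le n}a_k\xi_kz^k$.

\begin{lemma}[General position]\label{lem:general}\leavevmode
\begin{enumerate}[(a)]
\item If $f$ is entire and nonconstant, then for a.e.\ $b\in\CC$ the zeros of $f+b$ are simple and avoid $\partial\D$. Almost surely, the zeros of $F$ are simple and avoid $\partial\D$.
\item If $E\subset\CC^m$ is a Borel set of measure zero, then a.s.\ no vector of $m$ distinct zeros of $F$ belongs to $E$.
\end{enumerate}
\end{lemma}

Moving finitely many zeros of a function amounts to multiplying it by a rational function. On Taylor coefficients, this operation is a power series in the backward shift $Bf=(f-f(0))/z$.

\begin{lemma}[Moving zeros]\label{lem:shift}
Let $\varphi$ be a rational function that is bounded on $\{|z|\ge R\}$, with expansion $\sum_{j\ge0}u_jz^{-j}$ there. Then $|u_j|\le R^j\max_{|z|=R}|\varphi|$. If $f$ and $\varphi f$ are both entire, then
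\[
\varphi f=\sum_{j\ge0}u_jB^jf ,
\]
and the series converges absolutely in each Taylor coefficient.
\end{lemma}

\begin{notation}
Let $w_{k,j}=a_{k+j}/a_k=\big((k+1)\cdots(k+j)\big)^{-\alpha/2}$, and put
\[
X_{ij}(n)=\langle B^iF,B^jF\rangle_n=\sum_{k=0}^n w_{k,i}\,w_{k,j}\,\xi_{k+i}\overline{\xi_{k+j}},
\qquad V_l(n)=\sum_{k=0}^n w_{k,l}^2 .
\]
For $n<0$ set $X_{ij}(n)=0$. Since $w_{k,l}^2\sim k^{-l\alpha}$, we have $V_l(\infty)=\infty$ exactly when $l\le d$.
\end{notation}

\begin{proposition}[The two regimes]\label{prop:X}\leavevmode
\begin{enumerate}[(a)]
\item If $0\le l\le d$, then as $n\to\infty$,
\[
\sum_{i,j\ge0}R^{i+j}\,\bigg|\frac{X_{i,j+l}(n)}{V_l(n)}-\one[i=l,\ j=0]\bigg|\longrightarrow0\quad\text{in probability.}
\]
\item Almost surely, the limit $X_{ij}(\infty)=\lim_nX_{ij}(n)$ exists whenever $i\vee j>d$, and
\[
\sum_{i\vee j>d}R^{i+j}\sup_n|X_{ij}(n)|<\infty .
\]
\end{enumerate}
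\end{proposition}

\section{The limiting procedure}\label{sec:limit}

We state the three steps of the argument and deduce the theorems from them. The steps are proved in Section~\ref{sec:pf-steps}. The space of entire functions carries the topology of locally uniform convergence.

\subsection{The three steps}

\paragraph{Step 1: what the outside zeros determine.}
Let $\wt F$ be a second $\alpha$-GAF such that $F$ and $\wt F$ are conditionally independent and identically distributed given $\Zout$. Thus $\wt F$ has the same zeros as $F$ outside $\D$. Objects built from $\wt F$ carry a tilde.

\begin{proposition}\label{prop:rigid}
Almost surely $\wt N=N$, $\wt S=S$, and $\wt G=cG$ for a random constant $c$ with $|c|=1$.

Consequently, let $\Theta$ be a Borel function of $(N,S,G)$, with values in a Polish space, that does not change when $G$ is multiplied by a unimodular constant. Then $\Theta$ is a.s.\ equal to a measurable function of $\Zout$.
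\end{proposition}

\paragraph{Step 2: the conditional density for polynomials.}
Fix $m>d$. For $n\ge m$, let $\Omega_n$ be the event that $F_n$ has exactly $m$ zeros in $\D$ and none on $\partial\D$. On $\Omega_n$, define $P_n,G_n,A_n,Q_n,U_n$ by applying Notation~\ref{n:factor} to $F_n$, and set
\[
H_n(q)=\|(A_n+q)G_n\|_n^2-\|A_nG_n\|_n^2 .
\]

\begin{proposition}\label{prop:finite}
On $\Omega_n$, the conditional density of $Q_n$ given $(A_n,G_n)$ is
\[
\kappa_n(q)=\frac1{Z_n}\,\one_{U_n}(q)\,|\Res(A_n+q,G_n)|^2\,e^{-H_n(q)},
\]
where $Z_n$ is the normalizing constant.
\end{proposition}

\paragraph{Step 3: convergence of the energy.}

\begin{proposition}\label{prop:conv}
Almost surely $\one_{\Omega_n}\to\one[N=m]$. Almost surely on $\{N=m\}$, we have $(A_n,Q_n,G_n)\to(A,Q,G)$, the limit \eqref{eq:H} exists, and $H_n\to H$. The last two convergences are uniform on bounded subsets of $\cQ$.
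\end{proposition}

\subsection{Proof of Theorem~\ref{thm:exact}}

Work on $\{N=m\}$. The limit $H$ exists and is continuous by Proposition~\ref{prop:conv}. The function $G$ has no zeros in $\overline\D$, and $U$ is bounded, open and nonempty. Hence $0<Z<\infty$.

Apply Lemma~\ref{lem:general}(a), letting the constant term of $q$ vary. It shows that for a.e.\ $q$ the polynomial $A+q$ has no zeros on $\partial\D$. For such $q$, continuity of the zeros and Proposition~\ref{prop:conv} give $Z_n\kappa_n(q)\to Z\kappa(q)$. For large $n$, the functions $Z_n\kappa_n$ are uniformly bounded and supported in one bounded set. By dominated convergence, $Z_n\to Z$ and $\kappa_n\to\kappa$ in $L^1(\cQ)$, almost surely.

Let $\phi$ be a bounded continuous function of an entire function and an element of $\cQ$. By Proposition~\ref{prop:finite},
\[
\EE\big[\one_{\Omega_n}\,\phi(G_n,Q_n)\big]=\EE\Big[\one_{\Omega_n}\int\phi(G_n,q)\,\kappa_n(q)\dd q\Big].
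\]
Letting $n\to\infty$ and using bounded convergence, we obtain
\begin{equation}\label{eq:DLR}
\EE\big[\one[N=m]\,\phi(G,Q)\big]=\EE\Big[\one[N=m]\int\phi(G,q)\,\kappa(q)\dd q\Big].
\end{equation}
Bounded continuous functions determine finite Borel measures on a metric space, so \eqref{eq:DLR} holds for all bounded Borel $\phi$. Since $\Zout$ is the zero set of $G$, we may take $\phi(G,q)=\psi(\Zout)\chi(q)$ with $\psi,\chi$ bounded and Borel.

By \eqref{eq:H} and \eqref{eq:kappa}, the $L^1(\cQ)$-valued variable $\one[N=m]\,\kappa$ is a Borel function of $(N,S,G)$ that ignores the phase of $G$. By Proposition~\ref{prop:rigid}, it is a.s.\ a function of $\Zout$, as is $N$. Thus \eqref{eq:DLR} says that $\kappa$ is the conditional density of $Q$ given $\Zout$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The first assertion is part of Proposition~\ref{prop:rigid}. If $N\le d$, then $S$ determines $P$. In that case $\Sigma_{N,S}$ consists of the $N!$ orderings of $\Zin$, and $\rho$ is uniform on them. Since the zeros are simple, \eqref{eq:main} holds with $\mm=\MM=(N!\,|\Delta(\Zin)|^2)^{-1}$.

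Now work on $\{N=m\}$ with $m>d$. It remains to change variables from coefficients to zeros in \eqref{eq:kappa}.

\paragraph{The constraints are nondegenerate.}
Let $T(\zeta)=(\zeta_i^{\,l-1})_{1\le l\le d,\,1\le i\le m}$ be the derivative of the map $\zeta\mapsto(s_l(\zeta)/l)_{l\le d}$. Put $J=\det(TT^*)$, with $J=1$ if $d=0$. Then $J(\zeta)=0$ exactly when $\zeta$ has fewer than $d$ distinct coordinates. So $\{J=0\}$ is empty or is a finite union of subspaces of dimension $d-1$, and its image $C=\bs(\{J=0\})$ has measure zero in $\CC^d$.

The map $\bs$ is a submersion off the null set $\{J=0\}$, so $\bs^{-1}(C)$ has measure zero in $\CC^m$. By Lemma~\ref{lem:general}, $S\notin C$ a.s. Hence $J>0$ on the compact set
\[
K=\{\zeta\in\overline\D^{\,m}:\bs(\zeta)=S\}.
\]
In particular, $\Sigma=\Sigma_{m,S}\subset K$ is a complex manifold with tangent space $\ker T(\zeta)$ at $\zeta$.

\paragraph{The Jacobian.}
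Let $Q_\zeta\in\cQ$ be the part of $\prod_i(z-\zeta_i)$ of degree less than $m-d$. The map from the zeros of a monic polynomial to its coefficients has complex Jacobian $\pm\Delta(\zeta)$. By Newton's identities, the coefficient of $z^{m-l}$ equals $-s_l/l$ plus a polynomial in $s_1,\dots,s_{l-1}$. Therefore
\[
\zeta\longmapsto\big(s_1(\zeta),\,s_2(\zeta)/2,\,\dots,\,s_d(\zeta)/d,\;Q_\zeta\big)
\]
also has complex Jacobian $\pm\Delta(\zeta)$.

In an orthonormal basis adapted to $(\ker T)^\perp\oplus\ker T$, the derivative of this map is block triangular. The determinant of its first diagonal block has squared modulus $J$. It follows that the map $\zeta\mapsto Q_\zeta$ from $\Sigma$ onto $U$ has real Jacobian $|\Delta|^2/J$.

\paragraph{Conclusion.}
The inside zeros are a.s.\ distinct, so Theorem~\ref{thm:exact} and the area formula give, for Borel $E\subset\Sigma$,
\[
\rho(E;\Zout)=\int_U\frac{\#\{\zeta\in E:Q_\zeta=q\}}{m!}\,\kappa(q)\dd q=\int_E W(\zeta)\,|\Delta(\zeta)|^2\dd\cL(\zeta),
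\]
where
\[
W(\zeta)=\frac{e^{-H(Q_\zeta)}\prod_{i=1}^m|G(\zeta_i)|^2}{m!\,Z\,J(\zeta)} .
\]
The function $W$ is continuous and positive on a neighbourhood of $K$, because $G$ has no zeros in $\overline\D$. Thus \eqref{eq:main} holds with $\mm=\min_KW>0$ and $\MM=\max_KW<\infty$.

These extrema are Borel functions of $(S,G)$. Indeed, they are the limits as $k\to\infty$ of the infimum and supremum of $W$ over the points of a fixed countable dense subset of $\overline\D^{\,m}$ that satisfy $|\bs(\zeta)-S|<1/k$. They ignore the phase of $G$, so by Proposition~\ref{prop:rigid} they are a.s.\ functions of $\Zout$. \qed

\begin{remark}\label{rem:coarea}
By the coarea formula, disintegrating Lebesgue measure on $\D^m$ along $\bs$ gives a constant multiple of $J^{-1}\cL$ on $\Sigma$. Since $J$ is continuous and positive on $K$, the bounds \eqref{eq:main} also hold for this reference measure, with different $\mm$ and $\MM$.
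\end{remark}

\section{Proofs of the results in Section~\ref{sec:est}}\label{sec:pf-est}

\subsection{Proof of Lemma~\ref{lem:general}}

Both parts use the fact that a smooth map between open sets of the same dimension sends null sets to null sets.

(a) The exceptional values of $-b$ lie in $f(\partial\D\cup\{f'=0\})$, which is a null set. For the second assertion, condition on $f=F-\xi_0$ and take $b=\xi_0$.

(b) Condition on $f=F-F_{m-1}$. If $\zeta_1,\dots,\zeta_m$ are distinct zeros of $F$, then $F_{m-1}$ is the Lagrange polynomial that interpolates $-f$ at these points. The $m$ coefficients of that polynomial are smooth functions of $\zeta$ on $\{\Delta\ne0\}$. So the event in question forces $F_{m-1}$ into a null set that depends only on $f$. But $F_{m-1}$ has a density and is independent of $f$. \qed

\subsection{Proof of Lemma~\ref{lem:shift}}

The bound on $u_j$ is Cauchy's estimate. On the circle $|z|=R$, multiply the absolutely convergent series of $\varphi$ and $f$. For $k\ge0$, the coefficient of $z^k$ in the product is $\sum_ju_jf_{k+j}$, and $f_{k+j}$ is the $k$th coefficient of $B^jf$. Since $\varphi f$ is entire, its Laurent and Taylor coefficients agree. \qed

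\subsection{Proof of Proposition~\ref{prop:X}}

Directly from the definition of the weights,
\begin{equation}\label{eq:w}
w_{k,j+l}\le a_j\,w_{k,l},\qquad\text{and in particular}\quad w_{k,j}\le a_j .
\end{equation}
Also, $\sum_ja_jt^j<\infty$ for every $t>0$.

Put $Y_{ij}(n)=X_{ij}(n)-\one[i=j]V_j(n)$. This is a martingale in $n$ for the filtration $\sigma(\xi_0,\dots,\xi_{n+(i\vee j)})$. Its $k$th increment has mean square $w_{k,i}^2w_{k,j}^2$, both when $i=j$ and when $i\neq j$. By \eqref{eq:w},
\begin{equation}\label{eq:Y}
\EE|Y_{i,j+l}(n)|^2=\sum_{k=0}^nw_{k,i}^2\,w_{k,j+l}^2\le a_i^2a_j^2\,V_l(n).
\end{equation}

(a) Here $V_l(n)\to\infty$. Since $w_{k,l+1}/w_{k,l}\to0$, it follows that $V_{l+1}(n)=o(V_l(n))$. For $j\ge1$, \eqref{eq:w} gives $V_{j+l}(n)\le a_{j-1}^2V_{l+1}(n)$. Together with \eqref{eq:Y}, this bounds the expectation of the sum in (a) by
\[
\frac{1}{\sqrt{V_l(n)}}\sum_{i,j\ge0}R^{i+j}a_ia_j+\frac{V_{l+1}(n)}{V_l(n)}\sum_{j\ge1}R^{2j+l}a_{j-1}^2 ,
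\]
which tends to zero.

(b) Take $l=d+1$, so that $V=V_l(\infty)$ is finite. By \eqref{eq:Y}, the martingale $Y_{i,j+l}$ is bounded in $L^2$ and so converges a.s. By \eqref{eq:w}, $V_{j+l}(n)$ increases to a limit that is at most $a_j^2V$. Hence $X_{i,j+l}(n)$ converges a.s., and Doob's inequality gives
\[
\EE\sup_n|X_{i,j+l}(n)|\le2a_ia_j\sqrt V+\one[i=j+l]\,a_j^2V .
\]
The right side is summable against $R^{i+j+l}$. This covers all pairs whose second index exceeds $d$. The remaining pairs follow from $X_{ji}=\overline{X_{ij}}$. \qed

\section{Proofs of the results in Section~\ref{sec:limit}}\label{sec:pf-steps}

\subsection{Proof of Proposition~\ref{prop:rigid}}

The functions $G$ and $\wt G$ have the same zeros, so $\wt G=e^hG$ for an entire function $h=\sum h_kz^k$. On the circle $|z|=t$, uniformly as $t\to\infty$,
\begin{equation}\label{eq:log}
\log|\wt F/F|=\operatorname{Re}h+(\wt N-N)\log t+o(1).
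\end{equation}
For each $z$, the variables $F(z)$ and $\wt F(z)$ are centred complex Gaussians with the same positive variance. Hence
\[
\EE\,\big|\log|\wt F(z)/F(z)|\big|\le2\,\EE\,\big|\log|\xi_0|\big|<\infty .
\]
By Fubini's theorem and Fatou's lemma, there is a.s.\ a sequence of radii $t\to\infty$ along which
\[
\int_0^{2\pi}\big|\log|\wt F(te^{i\theta})/F(te^{i\theta})|\big|\dd\theta
\]
stays bounded. The Fourier coefficients of \eqref{eq:log} are then bounded along this sequence. Up to $o(1)$, they equal $h_kt^k/2$ for $k\ge1$ and $\operatorname{Re}h_0+(\wt N-N)\log t$ for $k=0$. So $h$ is constant and $\wt N=N$.

Put $c=e^{h_0}$. Then $\wt F=\varphi F$, where $\varphi=c\wt P/P=\sum_{j\ge0}u_jz^{-j}$ and $u_0=c$. By Lemma~\ref{lem:shift}, $|u_j|\le C'R^j$ for a finite random constant $C'$, and
\[
\frac{\wt X_{0l}(n)}{V_l(n)}=\frac{\langle\wt F,B^l\wt F\rangle_n}{V_l(n)}=\sum_{i,j\ge0}u_i\overline{u_j}\,\frac{X_{i,j+l}(n)}{V_l(n)} .
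\]
Let $0\le l\le d$, and apply Proposition~\ref{prop:X}(a) to $\wt F$ and to $F$. In probability, the left side tends to $\one[l=0]$ and the right side tends to $u_l\overline{u_0}$. Therefore $|c|=1$ and $u_1=\dots=u_d=0$ a.s. Near infinity we thus have
\[
\sum_{l\ge1}\frac{s_l(\Zin)-s_l(\wt{\mathcal Z}_{\mathrm{in}})}{l\,z^l}=\log\frac{\wt P(z)}{P(z)}=O(|z|^{-d-1}),
\]
which gives $\wt S=S$.

Finally, a function $\Theta$ as in the statement satisfies $\wt\Theta=\Theta$ a.s. So two independent samples from the conditional law of $\Theta$ given $\Zout$ coincide a.s., and that law is a.s.\ a point mass. \qed

\subsection{Proof of Proposition~\ref{prop:finite}}

On the space of polynomials $f$ of degree at most $n$, the density of $F_n$ is proportional to $e^{-\|f\|_n^2}$. Let $\mathcal O$ be the open set of pairs $(p,g)$ such that $p$ is monic of degree $m$ with all zeros in $\D$, and $g$ is a polynomial of degree at most $n-m$ with no zeros in $\overline\D$. The map $(p,g)\mapsto pg$ is a bijection from $\mathcal O$ onto the set of polynomials that defines $\Omega_n$.

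The derivative of this map is $(\dot p,\dot g)\mapsto\dot pg+p\dot g$, where $\deg\dot p<m$ and $\deg\dot g\le n-m$. In the target space use the basis
\[
1,\,z,\,\dots,\,z^{m-1},\;p,\,zp,\,\dots,\,z^{n-m}p,
\]
which is unitriangular with respect to the monomials. The derivative is then block triangular. One diagonal block is the identity, and the other is multiplication by $g$ on $\CC[z]/(p)$. Multiplication by $z$ on this quotient has characteristic polynomial $p$, so the latter block has determinant $\Res(p,g)$. This is Sylvester's formula for the resultant.

Hence the law of $(P_n,G_n)$, restricted to $\Omega_n$, has density proportional to
\[
\one_{\mathcal O}(p,g)\,|\Res(p,g)|^2\,e^{-\|pg\|_n^2}.
\]
Fixing $g$ and the terms of $p$ of degree at least $m-d$ gives $\kappa_n$. \qed

\subsection{Proof of Proposition~\ref{prop:conv}}

Almost surely, $F_n\to F$ locally uniformly and $F$ has no zeros on $\partial\D$. By Hurwitz's theorem, $\one_{\Omega_n}\to\one[N=m]$, and $P_n\to P$ on $\{N=m\}$. Then $G_n=F_n/P_n$ converges to $G$ uniformly on each circle $|z|=t\ge R$. By the maximum principle it converges locally uniformly.

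Let $q$ range over a bounded subset of $\cQ$ that contains $0$. On $|z|\ge R$, expand
\[
\frac{A+q}{P}=1+\frac{q-Q}{P}=\sum_{j\ge0}u_jz^{-j},\qquad
\frac{A_n+q}{P_n}=1+\frac{q-Q_n}{P_n}=\sum_{j\ge0}u_j^{(n)}z^{-j}.
\]
The polynomials $q-Q$ and $q-Q_n$ have degree less than $m-d$. Hence
\[
u_0=u_0^{(n)}=1,\qquad u_j=u_j^{(n)}=0\quad(1\le j\le d).
\]
The second rational function converges to the first uniformly on $|z|=R$, and uniformly in $q$. By Cauchy's estimate, $u_j^{(n)}\to u_j$ uniformly in $q$. Moreover $|u_j|,|u_j^{(n)}|\le C'R^j$, where the finite random constant $C'$ does not depend on $j$, $q$ or large $n$.

Apply Lemma~\ref{lem:shift} to $F$ and to $F_n$, noting that $\langle B^iF_n,B^jF_n\rangle_n=X_{ij}(n-(i\vee j))$. After the term $i=j=0$ is removed, only pairs with $i\vee j>d$ contribute:
\begin{align*}
\|(A+q)G\|_n^2-\|F\|_n^2&=\sum_{i\vee j>d}u_i\overline{u_j}\;X_{ij}(n),\\
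\|(A_n+q)G_n\|_n^2-\|F_n\|_n^2&=\sum_{i\vee j>d}u_i^{(n)}\overline{u_j^{(n)}}\;X_{ij}\big(n-(i\vee j)\big).
\end{align*}
By Proposition~\ref{prop:X}(b) and dominated convergence, both right sides converge, uniformly in $q$, to the same limit
\[
\sum_{i\vee j>d}u_i\overline{u_j}\,X_{ij}(\infty).
\]
Now subtract from each identity its value at $q=0$. The first then shows that the limit \eqref{eq:H} exists, and the second shows that $H_n\to H$. \qed

\end{document}
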